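\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cla}{{\cal A}}
\newcommand{\clb}{{\cal B}}
\newcommand{\clc}{{\cal C}}
\newcommand{\cll}{{\cal L}}
\newcommand{\clq}{{\cal Q}}
\newcommand{\cls}{{\cal S}}
\newcommand{\ot}{\otimes}
\newcommand{\raro}{\rightarrow}
\newcommand{\id}{{\rm id}}
\newcommand{\tJ}{{\widetilde J}}
\newcommand{\prf}{\noindent{\it Proof :}\\}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Deformation Theorem\\
for Quantum Isometry Groups}
\end{center}
\begin{center}
Claude\\
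Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bhowmick and Goswami showed in \cite{bg} that passing to the quantum isometry
group commutes with Rieffel deformation along a torus of isometries. We give a
short proof of this theorem, with no assumption on the Haar state. A manifold
and its deformation are joined, in both directions, by quantum families of
isometries, and conjugation by these families gives the required isomorphism.
The quantum isometry groups of the classical and noncommutative spheres and
tori are recovered as examples.
\end{abstract}

\section{Introduction}

A diffeomorphism of a compact Riemannian manifold is an isometry exactly when
it commutes with the Laplacian. Starting from this fact, Goswami
\cite{goswami} attached a quantum isometry group to every spectral triple
satisfying certain regularity conditions. Such triples are called admissible
in \cite{goswami}, and we shall refer to them as noncommutative manifolds.
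Each of them provides a separable unital $C^*$-algebra $\cla$, a trace $\tau$,
and a Laplacian $\cll$ whose eigenspaces $V_\mu=\ker(\cll-\mu)$ are finite
dimensional subspaces of $\cla$ with dense linear span. We recall the notion
of isometry, allowing the source and the target to be different.

\begin{dfn}\label{family}
Let $\cla,\cla'$ be the $C^*$-algebras of two noncommutative manifolds, with
eigenspaces $V_\mu,V'_\mu$, and let $\cls$ be a separable unital
$C^*$-algebra. A unital $*$-homomorphism $\gamma:\cla\raro\cla'\ot\cls$ is a
quantum family of isometries if\\
(a) $\gamma(\cla)(1\ot\cls)$ spans a dense subspace of $\cla'\ot\cls$, and\\
(b) $\gamma(V_\mu)\subseteq V'_\mu\ot\cls$ for every $\mu$.
\end{dfn}

For a single manifold these are the quantum families of smooth isometries of
\cite{goswami}: since the $V_\mu$ are finite dimensional, (b) says that the
slices of $\gamma$ by states preserve the span of the eigenvectors and commute
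with $\cll$ on it. The quantum isometry group is defined by the following
existence theorem.

\begin{ppsn}[{\cite[Lemma 2.12 and Theorem 2.14]{goswami}}]\label{exist}
There are a compact quantum group $(\clq,\Delta)$, denoted by $QISO(\cla)$,
and an action $\alpha:\cla\raro\cla\ot\clq$ which is a quantum family of
isometries, such that every quantum family of isometries
$\cla\raro\cla\ot\cls$ equals $(\id\ot\phi)\alpha$ for a unique unital
$*$-homomorphism $\phi:\clq\raro\cls$. The action is faithful, that is, its
coefficients generate $\clq$. It restricts to a unitary representation on each
$V_\mu\subseteq L^2(\cla,\tau)$.
\end{ppsn}

The deformation theorem of Bhowmick and Goswami \cite[Theorem 3.13]{bg}
concerns an isospectral Rieffel deformation $\cla_J$ of $\cla$. It states that
$QISO(\cla_J)$ is the Rieffel--Wang deformation $QISO(\cla)_\tJ$, provided the
Haar state of $QISO(\cla)$ is faithful. The main difficulty is to make the
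deformed quantum group act on the $C^*$-algebra $\cla_J$. In \cite{bg} the
action is shown to be multiplicative by identities between oscillatory
integrals, and bounded by a comparison of Haar states and an extension theorem
for positive maps. Versions for orientation preserving isometries, for dual
unitary $2$-cocycles and for monoidal equivalences were obtained later in
\cite{bg2}, \cite{gj} and \cite{sadeleer} (see also \cite{thesis} and
\cite[Chapter 7]{book}). They go through the twisted Hopf $*$-algebra and its
unitary representations. Actions of ordinary groups were deformed by V\'arilly
\cite{varilly} for homogeneous spaces, and by Kasprzak \cite{kasprzak} in
general, using crossed products and Landstad theory.

Our purpose is to prove the theorem in the way one proves that isometric
spaces have isomorphic isometry groups, namely by conjugation. There are
quantum families of isometries from $\cla_J$ to $\cla$ and back. Placing
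$\alpha$ between them exhibits the deformed action as a composite of three
$*$-homomorphisms, so that it is automatically multiplicative and bounded.
Conjugating in the other direction shows that it is universal. The only
estimate is the elementary one in Lemma \ref{split}, and from the literature
we need only the construction of the objects which occur in the statement. The
whole proof is in Section 2. Section 3 rederives the quantum isometry groups
of the spheres and tori treated in \cite{bg}.

The tools are known, and what we contribute is the way they are combined. The
map in Lemma \ref{split} is the splitting homomorphism of Connes and
Dubois-Violette \cite{cd}. Its continuity is an instance of the amenability of
Fell bundles over $\IZ^m$ (see \cite{exel}, \cite{ae}), which we check by the
standard polynomial growth argument. Composition of quantum families comes
from So{\l}tan \cite{soltan}. Conjugation by them is modelled on the transport
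of structure along Hopf--Galois objects, as presented in \cite{bichon}.

All tensor products of $C^*$-algebras are minimal, all homomorphisms are
unital, and all actions of $\IT^m=\IR^m/\IZ^m$ are strongly continuous. We put
$e(x)=\exp(2\pi ix)$, and write $\clq_0$ for the canonical dense Hopf
$*$-algebra of a compact quantum group $\clq$.

\section{Quantum isometry groups under Rieffel deformation}

\subsection{Two lemmas}

Let $\beta$ be an action of $\IT^m$ on a unital $C^*$-algebra $\clb$. An
element $b$ is homogeneous of weight $p\in\IZ^m$ if $\beta_t(b)=e(p\cdot t)b$
for all $t$. The space $\clb^{(p)}$ of such elements is the range of the
contractive projection $E_p=\int_{\IT^m}e(-p\cdot t)\beta_t\,dt$, and the
algebraic sum $\clb^{\rm fin}$ of these spaces is dense in $\clb$.

For a real skew-symmetric $m\times m$ matrix $J$, Rieffel \cite{rieffel}
equips the smooth vectors of $\clb$ with a new product $\times_J$ and a
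$C^*$-norm $\|\cdot\|_J$, keeping the unit and the involution. The completion
is $\clb_J$, and $\beta$ extends to an action on it. On homogeneous elements
$a\in\clb^{(p)}$, $b\in\clb^{(r)}$, his definitions read
\begin{equation}\label{twist}
a\times_Jb=\sigma_J(p,r)\,ab,\qquad \|a\|_J=\|a\|,\qquad
\mbox{where }\ \sigma_J(p,r)=e(-p\cdot Jr).
\end{equation}
(The first formula is \cite[Proposition 2.22]{rieffel}. The second holds
because the operator on $\clb$-valued Schwartz functions whose norm defines
$\|a\|_J$ is multiplication by $a$, composed with a translation and with
multiplication by a character.) In particular $\clb^{(p)}$ is closed in
$\clb_J$. Hence $\clb$ and $\clb_J$ have the same homogeneous elements, and
$\clb^{\rm fin}$ is dense in both.

By a {\it $J$-representation} in a $C^*$-algebra $\clc$ we mean a family of
unitaries $u_p\in\clc$, $p\in\IZ^m$, with $u_pu_r=\sigma_J(p,r)u_{p+r}$. The
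operators $\delta_r\mapsto\sigma_J(p,r)\delta_{p+r}$ on $\ell^2(\IZ^m)$ are an
example. Note that $u_0=1$, and that $u_p^*=u_{-p}$ because $J$ is
skew-symmetric.

\begin{lmma}\label{split}
A $J$-representation $u$ and a $(-J)$-representation $v$ in $\clc$ give,
respectively, isometric $*$-homomorphisms
$$\rho:\clb_J\raro\clb\ot\clc,\qquad \rho':\clb\raro\clb_J\ot\clc,$$
with $\rho(b)=b\ot u_p$ and $\rho'(b)=b\ot v_p$ for $b\in\clb^{(p)}$.
\end{lmma}
\prf
By (\ref{twist}), $\rho$ is a $*$-homomorphism on $(\clb^{\rm fin},\times_J)$
which preserves the norm of each homogeneous element. Moreover
$\rho E_p=(E_p\ot\id)\rho$, and $E_p$ and $E_p\ot\id$ are contractions on
$\clb_J$ and $\clb\ot\clc$. If $y$ has at most $N$ nonzero homogeneous
components, the triangle inequality therefore gives
$$N^{-1}\|y\|_J\leq\|\rho(y)\|\leq N\|y\|_J.$$
Let $x\in\clb^{\rm fin}$ have all its weights in $[-R,R]^m$, and let $y$ be
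the $k$-th power of $x^*\times_Jx$ in $\clb_J$. Then $\|y\|_J=\|x\|_J^{2k}$,
$\|\rho(y)\|=\|\rho(x)\|^{2k}$, and we may take $N=(4kR+1)^m$. Taking $2k$-th
roots and letting $k\raro\infty$, we get $\|\rho(x)\|=\|x\|_J$. So $\rho$
extends isometrically to $\clb_J$. For $\rho'$, exchange the roles of $\clb$
and $\clb_J$, which replaces $\sigma_J$ by $\sigma_{-J}$ in (\ref{twist}).
\qed

\begin{lmma}\label{compose}
If $\gamma:\cla\raro\cla'\ot\cls$ and $\gamma':\cla'\raro\cla''\ot\cls'$ are
quantum families of isometries, then so is
$\gamma''=(\gamma'\ot\id)\gamma:\cla\raro\cla''\ot(\cls'\ot\cls)$.
\end{lmma}
\prf
Condition (b) is clear. We have
$$\gamma''(a)(1\ot s'\ot s)
=(\gamma'\ot\id)\big(\gamma(a)(1\ot s)\big)\,(1\ot s'\ot1).$$
By (a) for $\gamma$, the closed span of these elements contains all
$\gamma'(a')(1\ot s')\ot s$. By (a) for $\gamma'$, it is the whole algebra.
\qed

\subsection{The deformation theorem}

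Let $\cla$ be the $C^*$-algebra of a noncommutative manifold, $\beta$ an
action of $\IT^n$ on $\cla$, and $J$ a real skew-symmetric $n\times n$ matrix.
Of the assumptions made in \cite[Section 3]{bg} we keep only two:

\medskip
\noindent
(i) $\beta$ commutes with the Laplacian, that is, it preserves every
$V_\mu$;\\
(ii) $\cla_J$ is the $C^*$-algebra of a noncommutative manifold whose
Laplacian has the same eigenspaces $V_\mu$.
\medskip

By (i), each $V_\mu$ has a basis of homogeneous elements. Let $(a_i)$ be the
union of these bases, and let $p_i$ be the weight of $a_i$. Write the actions
of $\clq=QISO(\cla)$ and $\clq'=QISO(\cla_J)$ as finite sums
$$\alpha(a_j)=\sum_ia_i\ot q_{ij},\qquad
\alpha'(a_j)=\sum_ia_i\ot q'_{ij}.$$
By Proposition \ref{exist}, the $q_{ij}$ lie in $\clq_0$ and generate $\clq$,
the $q'_{ij}$ generate $\clq'$, and
\begin{equation}\label{coprod}
\Delta(q_{ij})=\sum_kq_{ik}\ot q_{kj},\qquad
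\Delta'(q'_{ij})=\sum_kq'_{ik}\ot q'_{kj}.
\end{equation}

Next we recall how $\clq$ is deformed. Each $\beta_t$ is a quantum family of
isometries with $\cls=\IC$, so $\clq$ has a character $\Omega_t$ with
$\Omega_t(q_{ij})=\delta_{ij}e(p_j\cdot t)$. The homomorphism
$$\lambda_{(s,t)}=(\Omega_{-s}\ot\id\ot\Omega_t)(\Delta\ot\id)\Delta$$
multiplies $q_{ij}$ by $e(-p_i\cdot s+p_j\cdot t)$. Thus $\lambda$ is an
action of $\IT^{2n}$ on $\clq$ for which $q_{ij}$ has weight
$$d_{ij}=(-p_i,p_j).$$
In the same way $\IT^{2n}$ acts on $\clq'$, and $q'_{ij}$ has weight $d_{ij}$.
The Rieffel--Wang deformation of $\clq$ (\cite{toral}, \cite{wang}) is the
$C^*$-algebra $\clq_\tJ$ formed with $\lambda$ and $\tJ=(-J)\oplus J$,
equipped with the coproduct which agrees with $\Delta$ on $\clq_0$.

\begin{thm}\label{main}
Under assumptions (i) and (ii), the assignment $q'_{ij}\mapsto q_{ij}$ extends
to an isomorphism of compact quantum groups
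$$QISO(\cla_J)\cong QISO(\cla)_\tJ.$$
It carries $\alpha'$ to an action which agrees with $\alpha$ on every $V_\mu$.
\end{thm}
\prf
Choose a $J$-representation $u$ and a $(-J)$-representation $v$ on
$\ell^2(\IZ^n)$, and let $\clc$ be the separable $C^*$-algebra which they
generate. For $p,r\in\IZ^n$ put
$$w_{(p,r)}=v_{-p}\ot u_r,\qquad w'_{(p,r)}=u_{-p}\ot v_r.$$
Then $w$ is a $\tJ$-representation and $w'$ is a $(-\tJ)$-representation in
$\clc\ot\clc$.

The maps $\rho:\cla_J\raro\cla\ot\clc$ and $\rho':\cla\raro\cla_J\ot\clc$ of
Lemma \ref{split} send each $a_i$ to its tensor product with a unitary, so
they are quantum families of isometries. By Lemma \ref{compose}, so is the
composite
$$\cla_J\xrightarrow{\ \rho\ }\cla\ot\clc
\xrightarrow{\ \alpha\ot\id\ }\cla\ot\clq\ot\clc
\xrightarrow{\ \rho'\ot\id\ot\id\ }\cla_J\ot\clc\ot\clq\ot\clc,$$
which sends $a_j$ to $\sum_ia_i\ot v_{p_i}\ot q_{ij}\ot u_{p_j}$. Apply the
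universal property of $\clq'$, and move the factor $\clq$ to the front. We
obtain a $*$-homomorphism
$$\phi:\clq'\raro\clq\ot\clc\ot\clc,\qquad
\phi(q'_{ij})=q_{ij}\ot w_{d_{ij}}.$$
Composing $\rho'$, $\alpha'$ and $\rho$ instead, we obtain a $*$-homomorphism
$$\psi:\clq\raro\clq'\ot\clc\ot\clc,\qquad
\psi(q_{ij})=q'_{ij}\ot w'_{d_{ij}}.$$

Now $(\psi\ot\id\ot\id)\phi$ sends $q'_{ij}$ to
$q'_{ij}\ot w'_{d_{ij}}\ot w_{d_{ij}}$, and $d\mapsto w'_d\ot w_d$ is an
ordinary representation of $\IZ^{2n}$. So this homomorphism agrees on
generators with the isometry given by Lemma \ref{split} for $\clq'$ and the
zero matrix. Hence $\phi$ is injective.

Lemma \ref{split}, applied to $\clq$, $\tJ$ and $w$, also gives an embedding
$\iota:\clq_\tJ\raro\clq\ot\clc\ot\clc$. Its range is the closed span of the
spaces $\clq^{(d)}\ot w_d$, and it contains the range of $\phi$ since
$\iota(q_{ij})=\phi(q'_{ij})$. Conversely, let $x\in\clq$ be a monomial of
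weight $d$ in the $q_{ij}$ and their adjoints. Then $\phi$ sends the same
monomial in the $q'_{ij}$ to $x\ot w_d$, up to a scalar of modulus one. Such
monomials $x$ span a dense subspace of $\clq^{(d)}$, as one sees by applying
$E_d$ to the dense set of all polynomials. So the two ranges are equal.

Therefore $\iota^{-1}\phi:\clq'\raro\clq_\tJ$ is a $*$-isomorphism sending
$q'_{ij}$ to $q_{ij}$. It preserves the coproducts by (\ref{coprod}), and it
carries $\alpha'(a_j)$ to $\sum_ia_i\ot q_{ij}$.
\qed

\begin{rmrk}\rm
Wang's theorem that $\Delta|_{\clq_0}$ extends to a coproduct on $\clq_\tJ$
served only to formulate the statement, and for this $\clq$ it follows from the
proof. Indeed, $\clq_0$ is spanned by monomials in the $q_{ij}$ and their
adjoints. The coproduct of a monomial of weight $(-p,r)$ is a sum of tensors
whose legs have weights $(-p,k)$ and $(-k,r)$. When two such tensors are
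multiplied in $\clq_\tJ\ot\clq_\tJ$, the inner phases $\sigma_J(k,k')$ and
$\sigma_{-J}(k,k')$ cancel. So $\Delta|_{\clq_0}$ is multiplicative for the
deformed products, and by (\ref{coprod}) it is the restriction of the
coproduct transported from $\clq'$.
\end{rmrk}

\section{Computations for the spheres and the tori}

\subsection{The commutative case}

The next result is due to Bhowmick and Goswami \cite{bg} for the spheres and
the two-torus, and to Bhowmick \cite{ntori} for all $n$. For the spheres we
use what is called quadratic independence in \cite{quad}.

\begin{ppsn}\label{classical}
If $M$ is the round sphere $S^n$ or the standard flat torus $\IT^n$, $n\geq1$,
then $QISO(C(M))=C(ISO(M))$.
\end{ppsn}
\prf
By \cite[Section 2.1]{goswami}, a commutative quantum family of isometries is
a family of ordinary isometries. So it suffices to show that $\clq$ is
commutative. The eigenspace $V$ of the first nonzero eigenvalue is closed
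under complex conjugation and generates $C(M)$. Hence the coefficients
$q_{ij}$ of the unitary representation on $V$ span a self-adjoint subspace
which generates $\clq$. The representation on $V\ot V$ has coefficients
$q_{ik}q_{jl}$, so the $q_{ij}$ commute as soon as the flip $F$ of $V\ot V$ is
an intertwiner. The multiplication map $T$, from $V\ot V$ to a finite sum of
eigenspaces, is an intertwiner, and so are $T^*$ and the projections $\Pi_\mu$
onto the eigenspaces.

For the sphere, $V$ consists of the linear forms. A quadratic form vanishing
on the sphere is zero, so $\ker T$ consists of the antisymmetric tensors. Thus
$(1-F)/2$ is a spectral projection of $T^*T$, and $F$ is an intertwiner.

For the torus, normalize $\cll$ so that $\cll z^p=-|p|^2z^p$. Let $x,y$ run
through the orthonormal basis $z_1^{\pm1},\ldots,z_n^{\pm1}$ of $V$. Let $P$,
$N$, $R$ be the projections onto the spans of the $x\ot x$, of the
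$x\ot\bar x$, and of the remaining $x\ot y$. Then $P=T^*\Pi_{-4}T$ and
$R+FR=T^*\Pi_{-2}T$ are intertwiners, and $\xi=T^*1=\sum_x\bar x\ot x$ is an
invariant vector. Evaluation on $x\ot y$ shows that
$$FN=(1\ot1\ot\xi^*)(1\ot P\ot1)(\xi\ot1\ot1).$$
So $FN$ is an intertwiner, and then so are $N=(FN)^2$, $R=1-P-N$, $FR$, and
finally $F=P+FN+FR$.
\qed

\subsection{The noncommutative case}

\begin{xmpl}\rm
For the deformed spheres $C(S^n)_J$ of \cite{cd}, Theorem \ref{main} and
Proposition \ref{classical} give the quantum isometry group $C(O(n+1))_\tJ$.
\end{xmpl}

\begin{xmpl}\rm
The isometries of $\IT^n$ act on functions by $z^p\mapsto e(p\cdot t)z^{gp}$,
where $t\in\IT^n$ and $g$ is a signed permutation matrix. Thus
$QISO(C(\IT^n))=\bigoplus_gC(\IT^n)$, and the copy $z_g^p$ of $z^p$ in the
$g$-th summand has weight $(-gp,p)$. The embedding $\iota$ identifies the
deformation of this summand with the $C^*$-algebra generated by the
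$z_g^p\ot w_{(-gp,p)}$. Since $p\mapsto w_{(-gp,p)}$ is a
$(J-g^{\rm t}Jg)$-representation, Lemma \ref{split} and Theorem \ref{main}
give
$$QISO(C(\IT^n)_J)\cong\bigoplus_gC(\IT^n)_{J-g^{\rm t}Jg},$$
acting by $z^p\mapsto\sum_gz^{gp}\ot z_g^p$, with the coproduct
(\ref{coprod}). For $n=2$ we have $g^{\rm t}Jg=(\det g)J$, and $C(\IT^2)_J$ is
a rotation algebra $\cla_\theta$. The four rotations $g$ each contribute
$C(\IT^2)$, and the four reflections each contribute $\cla_{2\theta}$. This is
the description of $QISO(\cla_\theta)$ found in \cite[Section 2.3]{bg}.
\end{xmpl}

\begin{thebibliography}{99}

\bibitem{ae} B. Abadie and R. Exel, Deformation quantization via Fell bundles,
Math. Scand. 89 (2001), 135--160.

\bibitem{ntori} J. Bhowmick, Quantum isometry group of the $n$-tori,
Proc. Amer. Math. Soc. 137 (2009), 3155--3161; arXiv:0803.4434.

\bibitem{thesis} J. Bhowmick, Quantum isometry groups, Ph.D. thesis,
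arXiv:0907.0618.

\bibitem{bg} J. Bhowmick and D. Goswami, Quantum isometry groups: examples and
computations, Comm. Math. Phys. 285 (2009), 421--444; arXiv:0707.2648.

\bibitem{bg2} J. Bhowmick and D. Goswami, Quantum group of
orientation-preserving Riemannian isometries, J. Funct. Anal. 257 (2009),
2530--2572; arXiv:0806.3687.

\bibitem{bichon} J. Bichon, Hopf--Galois objects and cogroupoids,
Rev. Un. Mat. Argentina 55 (2014), 11--69.

\bibitem{cd} A. Connes and M. Dubois-Violette, Noncommutative
finite-dimensional manifolds I. Spherical manifolds and related examples,
Comm. Math. Phys. 230 (2002), 539--579.

\bibitem{sadeleer} L. De Sadeleer, Deformations of spectral triples and their
quantum isometry groups via monoidal equivalences, arXiv:1603.02931.

\bibitem{exel} R. Exel, Amenability for Fell bundles,
J. Reine Angew. Math. 492 (1997), 41--73.

\bibitem{goswami} D. Goswami, Quantum group of isometries in classical and
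noncommutative geometry, Comm. Math. Phys. 285 (2009), 141--160;
arXiv:0704.0041.

\bibitem{quad} D. Goswami, Quadratic independence of coordinate functions of
certain homogeneous spaces and action of compact quantum groups,
arXiv:1106.5107.

\bibitem{book} D. Goswami and J. Bhowmick, Quantum Isometry Groups,
Springer, 2016.

\bibitem{gj} D. Goswami and S. Joardar, Quantum isometry groups of
noncommutative manifolds obtained by deformation using dual unitary
2-cocycles, SIGMA 10 (2014), 076; arXiv:1307.4850.

\bibitem{kasprzak} P. Kasprzak, Rieffel deformation of group coactions,
Comm. Math. Phys. 300 (2010), 741--763; arXiv:1006.3416.

\bibitem{rieffel} M. A. Rieffel, Deformation quantization for actions of
$\IR^d$, Mem. Amer. Math. Soc. 106 (1993), no. 506.

\bibitem{toral} M. A. Rieffel, Compact quantum groups associated with toral
subgroups, Contemp. Math. 145 (1993), 465--491.

\bibitem{soltan} P. M. So{\l}tan, Quantum families of maps and quantum
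semigroups on finite quantum spaces, J. Geom. Phys. 59 (2009), 354--368.

\bibitem{varilly} J. C. V\'arilly, Quantum symmetry groups of noncommutative
spheres, Comm. Math. Phys. 221 (2001), 511--523; arXiv:math/0102065.

\bibitem{wang} S. Wang, Deformations of compact quantum groups via Rieffel's
quantization, Comm. Math. Phys. 178 (1996), 747--764.

\end{thebibliography}

\end{document}
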